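# A short proof of the Du–Wan combinatorial affine Schur–Weyl duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Wan showed that the simple affine Hecke algebra module attached to a Kleshchev multipartition has its multisegment given by the columns and its Drinfeld polynomials given by the rows. They also showed that both readings are bijective on standard multipartitions. We give a short elementary proof. Its key step is that an evaluation module commutes with a one-node module whenever that node cannot be added to the partition. This lets us remove the nodes of a Kleshchev multipartition one at a time.

## 1. The theorem

### Notation

Let $q\in\mathbb C^*$ not be a root of unity, and put $t=q^2$. The affine Hecke algebra $H_r$ is generated by $T_1,\dots,T_{r-1}$ and commuting invertible elements $X_1,\dots,X_r$. The relations are the braid relations and
$$(T_j-t)(T_j+1)=0,\qquad T_jX_jT_j=tX_{j+1},\qquad T_jX_k=X_kT_j\quad(k\ne j,j+1).$$
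They imply
$$X_jT_j=(T_j+1-t)X_{j+1},\qquad X_{j+1}T_j=T_jX_j+(t-1)X_{j+1}.\tag{1}$$

All modules are finite-dimensional. A module is *integral* if all eigenvalues of the $X_j$ are powers of $t$. A word $(i_1,\dots,i_r)\in\mathbb Z^r$ is a *weight* of a module if some vector $v\neq0$ satisfies $X_jv=t^{i_j}v$ for all $j$. We write $A\times B$ for the module induced from $A\otimes B$ along $H_{a,b}=H_a\otimes H_b\subset H_{a+b}$.

For a partition $\mu$ and a *charge* $c\in\mathbb Z$, let $E_c(\mu)$ be the evaluation module. This is the Specht module $S^\mu$ of the finite Hecke algebra, with $X_1$ acting as $t^c$. The node in row $x$ and column $y$ has *content* $c+y-x$. Put $\langle i\rangle=E_i((1))$.

A *segment* is a word $\Delta=\Delta(b,h)=(b,b-1,\dots,b-h+1)$, with *top* $b\in\mathbb Z$ and *height* $h\ge1$. Let $C_\Delta=E_b((1^h))$. It is one-dimensional of weight $\Delta$, and every $T_j$ acts on it as $-1$. A *multisegment* $\mathfrak s$ is a finite multiset of segments, and its size is the sum of their heights. We write $V_{\mathfrak s}$ for the corresponding simple module of Zelevinsky and Rogawski; see (F4) below.

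A *pair* $(\lambda,f)$ of size $r$ consists of a multipartition $\lambda=(\lambda^{(1)},\dots,\lambda^{(m)})$ of $r$ and charges $f_1\ge\dots\ge f_m$, for any $m\ge1$. Put
$$M(\lambda,f)=E_{f_m}(\lambda^{(m)})\times\dots\times E_{f_1}(\lambda^{(1)}).$$
The contents of each column, read downwards, form a segment. Let $\mathfrak s(\lambda,f)$ be the multiset of these segments.

For $b\ge f_k$, let $h_k(b)\geq 0$ be the height of column $b-f_k+1$ of $\lambda^{(k)}$, which is the column with top $b$. The pair is *Kleshchev* if
$$h_{k+1}(b)\le h_k(b)\qquad(1\le k<m,\ b\ge f_k).\tag{K}$$
It is *standard* if all components are nonempty and, for each $k<m$, the following hold with $d=f_k-f_{k+1}$ and $\ell=\lambda^{(k+1)}_1$:

- **(S1)** $\ell\le d+1$ and $h_{k+1}(f_k)\le h_k(f_k)$.
- **(S2)** If $\ell=d$, then $h_{k+1}(f_k-1)<h_k(f_k)$.

These are Definitions 3.5.1 and 4.2.1 of [DW], applied to the conjugate multipartition $\lambda'=(\lambda^{(m)\prime},\dots,\lambda^{(1)\prime})$ and to $f^*=(-f_m,\dots,-f_1)$.

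Finally, fix $n$. Let $\mathcal F=\Omega^{\otimes r}\otimes_{H_r}-$, with $\Omega=\mathbb C^n[X^{\pm1}]$, be the Schur–Weyl functor to $U_q(\widehat{\mathfrak{gl}}_n)$-modules [DDF]. A tuple $\mathbf Q=(Q_1,\dots,Q_n)$ of polynomials with constant term $1$ is *dominant* if $Q_i(q^{i-1}x)/Q_{i+1}(q^{i+1}x)$ is a polynomial for each $i<n$. It is *integral* if all its roots are powers of $t$. For dominant $\mathbf Q$, let $L(\mathbf Q)$ be the simple module with Drinfeld polynomials $\mathbf Q$.

### Statement

**Theorem** ([DW, Theorems 4.3.1, 4.3.2, 5.2.2 and 6.4.1]). *Let $r\geq1$.*

**(A)** *Let $(\lambda,f)$ be a Kleshchev pair of size $r$. Then $M(\lambda,f)$ has a simple head $D^\lambda$, and*
$$D^\lambda\cong V_{\mathfrak s(\lambda,f)}.$$
*This is a module for the Ariki–Koike algebra $H_r/\big(\prod_k(X_1-t^{f_k})\big)$.*

**(B)** *Standard pairs are Kleshchev. The map $(\lambda,f)\mapsto\mathfrak s(\lambda,f)$ is a bijection from standard pairs of size $r$ to multisegments of size $r$. The corresponding $D^\lambda$ form a complete, irredundant list of the simple integral $H_r$-modules.*

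**(C)** *Let $(\lambda,f)$ be a Kleshchev pair of size $r$ whose components have at most $n$ rows. Then $\mathcal F(D^\lambda)\cong L(\mathbf Q)$, where*
$$Q_i(x)=\prod_{k=1}^m\ \prod_{j=1}^{\lambda^{(k)}_i}\big(1-t^{f_k+j-i}x\big).\tag{2}$$
*On the standard pairs of this kind, (2) is a bijection onto the dominant integral tuples with $\sum_i\deg Q_i=r$.*

### Previous proofs, and what is new

The difficulty lies in (A).

- Du and Wan deduce (A) from a theorem of Vazirani [V, Theorem 3.4] by twisting with an automorphism. They also quote the simple-head theorem of Brundan and Kleshchev [BK], which comes from higher-level Schur–Weyl duality with parabolic category $\mathcal O$. They treat standard pairs separately, using Jucys–Murphy computations in cyclotomic Specht modules. In [DW, Remark 5.3.2] they ask for an elementary route that avoids Vazirani's theorem.
- Vazirani's proof draws on her computation of the crystal operators on multisegments, which uses results of Grojnowski and of Grojnowski–Vazirani [GV].
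- Gurevich [G] shows that, up to a twist, the graded versions of the modules $M(\lambda,f)$ in (A) are quotients of standard modules. He notes that the ungraded statement is implicit in [V]. His approach uses the RSK construction, crystal derivatives and normal sequences for quiver Hecke algebras; see also [GM].

What is new here is the proof. We construct the surjection from the standard module onto $M(\lambda,f)$ directly, from Frobenius reciprocity, Mackey's formula and Young's branching rule. This gives the simplicity of the head and its identification together, for all Kleshchev pairs. We use no crystals, cellular bases, category $\mathcal O$, quiver Hecke algebras or irreducibility criteria, and no result proved in [DW].

Besides those elementary tools, we use two published results about multisegments, both also used in [DW]. One is the classification that defines $V_{\mathfrak s}$. The other, needed only for (C), gives the value of $\mathcal F$ on $V_{\mathfrak s}$. Neither involves multipartitions.

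Several ideas have precedents. Lemma 1 also follows from the irreducibility criterion of Leclerc, Nazarov and Thibon [LNT], and the map in our proof of it is a level-one analogue of a map of Kang and Kashiwara [KK]. The order in which we remove nodes resembles that of Leclerc and Toffin [LT]. Lexicographically extremal shuffles are used by Leclerc [L] and by Kleshchev and Ram [KR].

## 2. Standard facts

**(F1) Induction** (see, e.g., [GV]). The product $\times$ is associative and exact, and induction is left adjoint to restriction. We have $\dim(A\times B)=\dim(B\times A)$. The weights of $A\times B$ are the shuffles of a weight of $A$ with a weight of $B$.

**(F2) Young's branching rule** (see [DJ]). The simple $H_r$-modules on which $X_1$ acts as $t^c$ are the pairwise non-isomorphic modules $E_c(\nu)$, $\nu\vdash r$. Moreover
$$E_c(\nu)|_{H_{r-1,1}}\cong\bigoplus_{\rho\text{ removable}}E_c(\nu\setminus\rho)\otimes\langle\operatorname{cont}\rho\rangle .$$
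Hence the weights of $E_c(\nu)$ are the content sequences of standard tableaux. By adjunction, each removable node $\rho$ also gives a surjection
$$E_c(\nu\setminus\rho)\times\langle\operatorname{cont}\rho\rangle\twoheadrightarrow E_c(\nu).\tag{3}$$

**(F3) Mackey's formula at the first position.** Let $A$ and $B$ be modules for $H_a$ and $H_b$, with $a,b\ge1$. Put
$$N=A\times B,\qquad K=H_{1,a+b-1},\qquad N_0=K\cdot(A\otimes B)\subset N.$$
Then $N/N_0$ is generated over $K$ by the vectors $\phi(v)=T_1\cdots T_av+N_0$ with $v\in A\otimes B$, and $X_1\phi(v)=\phi(X_{a+1}v)$. If $b=1$, then $\phi$ identifies $N/N_0$ with the $K$-module $B\otimes A$.

We recall the verification. The two relevant double cosets have minimal representatives $1$ and $\sigma=s_1\cdots s_a$, which gives the generation statement. A proper subword of $T_\sigma=T_1\cdots T_a$ lies in $KH_{a,b}$, because the letters after an omitted letter commute with those before it. So (1) gives $X_{\sigma(j)}\phi(v)=\phi(X_jv)$ for all $j$. The braid relations give $T_{j+1}\phi(v)=\phi(T_jv)$ for $j<a$. If $b=1$, then $N=\bigoplus_{k=1}^{a+1}T_k\cdots T_a(A\otimes B)$, and $N_0$ is the sum of the terms with $k\ge2$.

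**(F4) The Zelevinsky–Rogawski classification** ([Z]; [R1, Theorem 5.2]; [R2, Definition 3.1 and Theorem 3.3]). List the segments of $\mathfrak s$ as $\Delta_1,\dots,\Delta_p$ in *Rogawski's order*: the tops weakly increase, and among equal tops the heights weakly decrease. Then the standard module
$$I(\mathfrak s)=C_{\Delta_1}\times\dots\times C_{\Delta_p}$$
has simple head $V_{\mathfrak s}$. Every simple integral module is isomorphic to exactly one $V_{\mathfrak s}$.

We write $w(\mathfrak s)$ for the concatenated word $\Delta_1\cdots\Delta_p$ in this order.

**(F5) The Schur–Weyl functor** ([DDF, Chapter 4] for $n>r$; [DD, Theorem 6.6] in general). If all heights in $\mathfrak s$ are at most $n$, then $\mathcal F(V_{\mathfrak s})\cong L(\mathbf Q_{\mathfrak s})$, where $\mathbf Q_{\mathfrak s}$ is given by
$$Q_i(x)=\prod_{h=i}^nP_h(q^{h+1-2i}x),\qquad P_h(x)=\prod_{\Delta(b,h)\in\mathfrak s}(1-q^{2b-h+1}x).$$
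The last product runs over the segments of height $h$, counted with multiplicity.

## 3. Proof of (A)

**Lemma 1.** *If $\mu$, with charge $c$, has no addable node of content $i$, then*
$$\langle i\rangle\times E_c(\mu)\cong E_c(\mu)\times\langle i\rangle .$$

*Proof.* We may assume $a=|\mu|\ge1$. Apply (F3) to $N=E_c(\mu)\times\langle i\rangle$. The element $z=X_1-t^c$ is central in $K=H_{1,a}$ and kills $E_c(\mu)\otimes\langle i\rangle$, so it kills $N_0$. Multiplication by $z$ therefore gives a $K$-map
$$\langle i\rangle\otimes E_c(\mu)\cong N/N_0\longrightarrow N$$
with image $zN$. By adjunction we obtain an $H_{a+1}$-map $\langle i\rangle\times E_c(\mu)\to N$ whose cokernel is killed by $z$.

Suppose the cokernel is nonzero. By (F2) it has a quotient $E_c(\nu)$. Adjunction then gives a nonzero $H_{a,1}$-map $E_c(\mu)\otimes\langle i\rangle\to E_c(\nu)$. By (F2) again, $\nu$ is obtained from $\mu$ by adding a node of content $i$, contrary to the hypothesis.

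So our map is surjective, and both sides have the same dimension. ∎

**Lemma 2.** *Let $(\lambda,f)$ be Kleshchev, and write $w(\mathfrak s(\lambda,f))=(i_1,\dots,i_r)$. Then $M(\lambda,f)$ is a quotient of $\langle i_1\rangle\times\dots\times\langle i_r\rangle$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $b$ be the largest top of a nonempty column of $\lambda$. Let $k$ be the largest index such that $\lambda^{(k)}$ has a nonempty column with top $b$, and put $h=h_k(b)$. This is the last column of $\lambda^{(k)}$, so its bottom node $\rho$ is removable. The content of $\rho$ is $i=b-h+1$.

We claim that no $\lambda^{(l)}$ with $l<k$ has an addable node of content $i$.

- If $f_l>b$, then $\lambda^{(l)}$ is empty by the choice of $b$. Its only addable node has content $f_l>i$.
- If $f_l\le b$, then (K) gives $h_l(b)\ge\dots\ge h_k(b)=h$. So the last column of $\lambda^{(l)}$ has top $b$ and height at least $h$. The addable node in the first row has content $b+1>i$. Every other addable node lies below row $h$ and weakly to the left of the last column, so it has content at most $b-h<i$.

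These two cases also show that $\Delta(b,h)$ is a shortest column with top $b$. It therefore comes last in Rogawski's order, and $i=i_r$.

Let $\lambda^-=\lambda\setminus\rho$. The shortened column still comes last or disappears, so $w(\mathfrak s(\lambda^-,f))=(i_1,\dots,i_{r-1})$. The pair $(\lambda^-,f)$ satisfies (K), since only $h_k(b)$ has decreased and $h_{k+1}(b)=0$ if $k<m$.

By the claim and Lemma 1, we can move $\langle i\rangle$ past the factors with $l<k$. Applying (3) then gives
$$M(\lambda^-,f)\times\langle i\rangle\ \cong\ \cdots\times E_{f_k}(\lambda^{(k)}\setminus\rho)\times\langle i\rangle\times\cdots\ \twoheadrightarrow\ M(\lambda,f).$$
Now apply the induction hypothesis to $(\lambda^-,f)$. ∎

**Lemma 3.** *The word $w(\mathfrak s)=\Delta_1\cdots\Delta_p$ is the lexicographically least shuffle of the segments of $\mathfrak s$.*

*Proof.* Let $y$ be the least shuffle, and let $b$ be the top of $\Delta_1$. At each step, $y$ must take a least available letter. So it starts with the top of some segment $\Delta$ with top $b$. The remaining letters of $\Delta$ are less than $b$, while all other segments start with letters at least $b$. Hence $y$ begins with the whole of $\Delta$.

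If $\Delta$ were shorter than $\Delta_1$, the next letter of $y$ would be at least $b$, giving $y>w(\mathfrak s)$. Thus $\Delta=\Delta_1$. Delete this segment and use induction on $p$. ∎

*Proof of (A).* Put $M=M(\lambda,f)$, $\mathfrak s=\mathfrak s(\lambda,f)$ and $w=w(\mathfrak s)$. By Lemma 2, $M$ is generated by a vector $v$ of weight $w$. Entries of a standard tableau increase down columns, so by (F1) and (F2) every weight of $M$ is a shuffle of the segments of $\mathfrak s$. By Lemma 3, no weight of $M$ is smaller than $w$.

Suppose that positions $j$ and $j+1$ of $w$ lie in the same segment. Then $X_jv=txv$ and $X_{j+1}v=xv$, where $x$ is a power of $t$. Put $v'=(T_j+1)v$. By (1),
$$X_jv'=xv',\qquad X_{j+1}v'=txv'.$$
The other $X_k$ commute with $T_j$. So if $v'\neq0$, its weight is $w$ with letters $j$ and $j+1$ exchanged, which is smaller than $w$. Hence $v'=0$, that is, $T_jv=-v$.

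It follows that $v$ spans a copy of $C_{\Delta_1}\otimes\dots\otimes C_{\Delta_p}$. Since $v$ generates $M$, adjunction gives
$$I(\mathfrak s)\twoheadrightarrow M.$$
As $M\ne0$, (F4) shows that $M$ has simple head $V_{\mathfrak s}$.

For the last assertion of (A), use the notation of (F3). Suppose that polynomials $g,g'$ satisfy $g(X_1)A=0$ and $g'(X_1)B=0$. Since $X_1$ is central in $K$, we get $g'(X_1)N\subset N_0$ and $g(X_1)N_0=0$. So $(gg')(X_1)$ kills $A\times B$. By induction on $m$, the element $\prod_k(X_1-t^{f_k})$ kills $M$. ∎

## 4. Proof of (B)

Condition (S1) gives $h_{k+1}(b)=0$ for $b>f_k$, and it includes the inequality (K) for $b=f_k$. So standard pairs are Kleshchev.

Record each column by its top and height $(b,h)$. Say that $(b',h')$ *continues* $(b,h)$ if $b'=b+1$ and $h'\le h$. A nonempty partition with a charge is the same thing as a nonempty list of columns in which each continues the preceding one.

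Given a pair with nonempty components, list the columns of $\lambda^{(m)},\dots,\lambda^{(1)}$ in turn, each from left to right. Consider the junction between the last column $(b,h)$ of $\lambda^{(k+1)}$ and the first column $(b',h')$ of $\lambda^{(k)}$. There $b'=f_k$ and $b'-b=d+1-\ell$. Therefore:

- (S1) says exactly that $(b,h)\le(b',h')$ lexicographically.
- (S2) says exactly that $(b',h')$ does not continue $(b,h)$.

A standard pair is thus the same thing as a lexicographically weakly increasing list of columns, cut exactly where a column fails to continue its predecessor. The inequalities $f_m\le\dots\le f_1$ hold automatically for such a list.

Every multisegment can be sorted and cut in this way, and the result is unique. This proves the bijection. The last assertion of (B) follows from (A) and (F4). ∎

## 5. Proof of (C)

The components of $\lambda$ have at most $n$ rows exactly when all heights in $\mathfrak s=\mathfrak s(\lambda,f)$ are at most $n$. By (A) and (F5), $\mathcal F(D^\lambda)\cong L(\mathbf Q_{\mathfrak s})$, where
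$$Q_i(x)=\prod_{\Delta(b,h)\in\mathfrak s,\ h\ge i}(1-t^{b+1-i}x).\tag{4}$$
A column $\Delta(b,h)$ meets row $i$ exactly when $h\ge i$, and then in a node of content $b+1-i$. So (4) is (2).

For the bijection, put $Q_{n+1}=1$ and $R_h(x)=Q_h(t^{h-1}x)/Q_{h+1}(t^hx)$. Then
$$Q_i(t^{i-1}x)=R_i(x)\cdots R_n(x).$$
So $\mathbf Q\mapsto(R_1,\dots,R_n)$ is a bijection from dominant integral tuples to all integral tuples, and $\sum_i\deg Q_i=\sum_h h\deg R_h$. By (4), the tuple $\mathbf Q_{\mathfrak s}$ corresponds to
$$R_h(x)=\prod_{\Delta(b,h)\in\mathfrak s}(1-t^bx),$$
which records the tops of the segments of height $h$.

Hence $\mathfrak s\mapsto\mathbf Q_{\mathfrak s}$ is a bijection from multisegments of size $r$ with heights at most $n$ onto dominant integral tuples of total degree $r$. Composing with the bijection in (B) completes the proof. ∎

**Remark on scope.** Two other known results appear in [DW]. One is Ariki's classification of the simple modules of a fixed Ariki–Koike algebra, which is quoted there. The other is the reduction of arbitrary Drinfeld polynomials to integral ones [DW, Theorem 6.3.2], which recovers an observation of Hernandez and Leclerc and does not involve multipartitions. Neither is used or reproved here.
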